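\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tilt}{\mathrm{tilt}}
\DeclareMathOperator{\ord}{ord}

\title{Tilted Richardson varieties and combinatorial invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every tilted Richardson variety in the flag variety of $\GL_n$ is isomorphic to a Richardson variety in the affine flag variety. Combined with the recent proof of combinatorial invariance for Coxeter groups, this settles the conjecture of Gao, Gao, and Gao that a tilted $R$-polynomial depends only on the underlying tilted Bruhat interval. It also shows that complex tilted Richardson varieties are normal and Cohen--Macaulay with rational singularities, and it gives an increasing path formula for tilted $R$-polynomials, valid for every reflection ordering.
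\end{abstract}

\maketitle

\section{Introduction}

The quantum Bruhat graph of Brenti, Fomin, and Postnikov \cite{BFP} encodes the Chevalley rule in the quantum cohomology of the flag variety $\Fl_n$. Given any two permutations $u,v\in S_n$, the vertices of the shortest paths from $u$ to $v$ form a graded poset $[u,v]$, called a \emph{tilted Bruhat interval}. If $u\le v$ in Bruhat order, it is the usual Bruhat interval.

In \cite{GGG1,GGG2}, J.~Gao, S.~Gao, and Y.~Gao attach to this poset a closed subvariety $\T_{u,v}$ of $\Fl_n$, the \emph{tilted Richardson variety}. They identify it with the two-point curve neighborhood of minimal degree of two opposite Schubert varieties, and they extend to it much of the theory of Richardson varieties: the stratification, the dimension formula, irreducibility, and the Deodhar decomposition. The number of $\mathbb F_q$-points of its open stratum $\T^\circ_{u,v}$ is the \emph{tilted $R$-polynomial} $R^{\tilt}_{u,v}(q)$. For $u\le v$, this is the $R$-polynomial of Kazhdan and Lusztig \cite{KL1}. The following conjecture is proposed in \cite{GGG2}.

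\begin{con}\label{con:main}
If two tilted Bruhat intervals $[u,v]$ and $[u',v']$ are isomorphic as posets, then $R^{\tilt}_{u,v}=R^{\tilt}_{u',v'}$.
\end{con}

The case $u\le v$, $u'\le v'$ is the Combinatorial Invariance Conjecture of Lusztig and Dyer for symmetric groups. After many partial results (see, e.g., \cite{BGL,EMS} and the references therein), proofs of the latter for all Coxeter groups have appeared in the preprints \cite{OAI} and \cite{GGZZ}. It is also known that the quantum Bruhat graph describes the Bruhat order of the affine symmetric group far from the walls \cite{LS,Sc1}. These facts alone do not give Conjecture~\ref{con:main}, because $R^{\tilt}_{u,v}$ is defined by a subvariety of $\Fl_n$ and not by a Coxeter group. What is needed is a comparison of varieties, and we provide it here.

\begin{thm}\label{thm:intro}
Let $u,v\in S_n$. There are affine permutations $x\le y$ with the following properties.
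\begin{enumerate}
\item[(i)] The tilted interval $[u,v]$ is isomorphic to the Bruhat interval $[x,y]$.
\item[(ii)] Over every field, $\T_{u,v}$ is isomorphic to the affine Richardson variety $X^x_y$, by a map that takes $\T^\circ_{u,v}$ onto the open Richardson variety $\mathring X^x_y$.
\item[(iii)] $R^{\tilt}_{u,v}=R_{x,y}$.
\end{enumerate}
\end{thm}

Part (i) is essentially contained in \cite{LS,Sc1}; the main point is (ii). We obtain it in three steps. First, we multiply each Pl\"ucker coordinate of a flag in $\T_{u,v}$ by a suitable power of $t$, and get a flag over the Laurent polynomials. Next, we represent this flag by a matrix and translate it by a very regular coweight, which makes the choice of matrix irrelevant. Finally, we show that every point of $X^x_y$ arises in this way. The two Schubert conditions bound the degree of certain minors from above and their order from below, and the minimality of the weight of a shortest path forces these minors to be monomials.

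Two earlier circles of ideas are close to this construction. One is the description of semi-infinite flags by Pl\"ucker vectors depending on a parameter \cite{FM}. The other is the comparison of positroid varieties, and more generally of projected Richardson varieties, with affine Richardson varieties \cite{HL,Sn}.

\begin{cor}\label{cor:intro}
\leavevmode
\begin{enumerate}
\item[(i)] Conjecture~\ref{con:main} holds, also for intervals in symmetric groups of different ranks.
\item[(ii)] Over $\mathbb C$, every tilted Richardson variety is normal and Cohen--Macaulay, and has rational singularities.
\end{enumerate}
\end{cor}

We also obtain a path formula for $R^{\tilt}_{u,v}$ (Corollary~\ref{cor:paths}) and tilted Kazhdan--Lusztig polynomials with nonnegative coefficients (Corollary~\ref{cor:KL}). The theorem of \cite{OAI,GGZZ} is used only for the assertions of combinatorial invariance.

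\medskip
Section~\ref{sec:prel} fixes the notation and states the results that we quote. In Section~\ref{sec:poset}, we compare the two posets, and in Section~\ref{sec:lift} we construct the map to the affine flag variety. Section~\ref{sec:paths} deals with increasing paths. In Section~\ref{sec:main}, we state the isomorphism theorem and derive its consequences. Its proof occupies Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

In this section, we collect the definitions and the known facts that are needed later. We fix $n\ge2$ and a field $\Bbbk$, and use the following notation.
\[
\begin{array}{l@{\qquad}l}
[k] & \text{the set $\{1,\dots,k\}$, with $[0]=\emptyset$},\\
w[k] & \text{the set $\{w(1),\dots,w(k)\}$, for $w\in S_n$},\\
r_{ij} & \text{the transposition of $i$ and $j$, for $i<j$},\\
\chi(\cdot) & \text{$1$ if the enclosed condition holds, and $0$ otherwise},\\
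g_{A,B} & \text{the minor of the matrix $g$ with rows $A$ and columns $B$},\\
\Delta_A(g) & \text{the flag minor $g_{A,[k]}$, where $k=|A|$}.
\end{array}
\]
We identify $w\in S_n$ with the matrix sending $e_k$ to $e_{w(k)}$. All varieties carry the reduced structure.

\subsection{Tilted Bruhat intervals}
Let $\varepsilon_1,\dots,\varepsilon_{n-1}$ be the standard basis of $\Z^{n-1}$. A \emph{step} is an arrow $w\to wr_{ij}$ in $S_n$. Its \emph{label} is $r_{ij}$, and its \emph{weight} is
\[
\chi\bigl(w(i)>w(j)\bigr)\,(\varepsilon_i+\dots+\varepsilon_{j-1}).
\]
A \emph{path} is a sequence of consecutive steps, and its weight is the sum of their weights. The \emph{quantum Bruhat graph} consists of the steps $w\to wr_{ij}$ such that $\ell(wr_{ij})-\ell(w)$ is $1$ or $1-2(j-i)$. Let $\ell(u,v)$ be the directed distance in this graph. The tilted interval $[u,v]$ is the set of vertices lying on shortest paths from $u$ to $v$, ordered by
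\[
w\preceq w'\iff \ell(u,w)+\ell(w,w')+\ell(w',v)=\ell(u,v).
\]

For subsets $A,B\subseteq[n]$ of the same size, put
\[
d(A,B)=\max_{0\le a\le n}\bigl(|B\cap[a]|-|A\cap[a]|\bigr).
\]
The function $d$ takes values between $0$ and $n$ and satisfies the triangle inequality. If $d(A,B)=d(B,A)=0$, then $A=B$. We write $d_k(u,v)=d(u[k],v[k])$ for $0\le k\le n$, and $d(u,v)=(d_1(u,v),\dots,d_{n-1}(u,v))$.

\begin{thm}[\cite{Po,GGG1}]\label{thm:weight}
Every shortest path from $u$ to $v$ in the quantum Bruhat graph has weight $d(u,v)$.
\end{thm}

Adding up the changes of length along such a path gives $\ell(u,v)=\ell(v)-\ell(u)+2\sum_kd_k(u,v)$. By the triangle inequality, it follows that
\begin{equation}\label{eq:interval}
w\in[u,v]\iff d(u,w)+d(w,v)=d(u,v),
\end{equation}
and that, for $w,w'\in[u,v]$,
\begin{equation}\label{eq:order}
w\preceq w'\iff d(u,w)+d(w,w')=d(u,w').
\end{equation}
The weight of any step $w\to w'$ equals $d(w,w')$. Hence every path from $u$ to $v$ has weight at least $d(u,v)$ in each coordinate. We call a path \emph{minimal} if its weight is $d(u,v)$. It need not lie in the quantum Bruhat graph.

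\subsection{Tilted Richardson varieties}
Let $F=(F_1\subset\dots\subset F_n)$ be a complete flag in $\Bbbk^n$. For $|A|=k$, let $P_A(F)$ be the corresponding Pl\"ucker coordinate of $F_k$, and put $P_w=\prod_kP_{w[k]}$. Among the equivalent definitions in \cite{GGG1,GGG2}, we use the following:
\begin{align*}
\T_{u,v}&=\{F\in\Fl_n: P_w(F)=0\text{ for all }w\notin[u,v]\},\\
\T^\circ_{u,v}&=\{F\in\T_{u,v}:P_u(F)P_v(F)\ne0\}.
\end{align*}
By definition, $R^{\tilt}_{u,v}(q)=|\T^\circ_{u,v}(\mathbb F_q)|$.

\subsection{The affine flag variety}
It is convenient to take $t^{-1}$ as uniformizer. Let $K=\Bbbk((t^{-1}))$ and $\OO=\Bbbk[[t^{-1}]]$. The largest exponent of $t$ in $f\in K$ is denoted $\deg f$. If $f$ is a Laurent polynomial, its smallest exponent is denoted $\ord f$. We set $\deg0=-\infty$ and $\ord0=+\infty$. Let
\begin{align*}
\I&=\{g\in\GL_n(\OO): g\text{ is upper triangular modulo }t^{-1}\},\\
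\I^-&=\{g\in\GL_n(\Bbbk[t]): g\text{ is lower triangular modulo }t\}.
\end{align*}
For $\mu\in\Z^n$, let $t^\mu=\operatorname{diag}(t^{\mu_1},\dots,t^{\mu_n})$. The affine symmetric group $\widetilde S_n$ consists of the matrices $z=wt^\mu$ with $w\in S_n$ and $\sum_k\mu_k=0$. As a permutation of $\Z$, the element $z$ is given by $z(k+mn)=w(k)+(\mu_k+m)n$. By \cite[Theorem~8.3.7]{BB}, its Bruhat order is
\begin{equation}\label{eq:affine}
z\le z'\iff z[i,j]\le z'[i,j]\text{ for all }i,j\in\Z,
\end{equation}
where $z[i,j]=|\{p\le i:z(p)\ge j\}|$.

The affine flag variety $\widetilde{\Fl}_n$ is the neutral component of $\GL_n(K)/\I$; see \cite{Fa,Ku}. It is the disjoint union of the cells $C_z=\I z\I/\I$, and also of the opposite cells $C^z=\I^-z\I/\I$, for $z\in\widetilde S_n$. If $C^z$ meets $C_{z'}$, then $z\le z'$. The map $g\mapsto g\I$ identifies the group $\mathcal U^-$ of elements of $\I^-$ that are unipotent modulo $t$ with the open cell $C^e$. The open and closed Richardson varieties are
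\[
\mathring X^x_y=C^x\cap C_y,\qquad X^x_y=\bigsqcup_{x\le z\le z'\le y}C^z\cap C_{z'}.
\]

\begin{thm}[\cite{KS}]\label{thm:KS}
Over $\mathbb C$, the variety $X^x_y$ is normal and Cohen--Macaulay, and has rational singularities.
\end{thm}

\subsection{Kazhdan--Lusztig polynomials}
We refer to \cite[Chapter~5]{BB} for reflection orderings and for the polynomials $R_{x,y}$, $\widetilde R_{x,y}$, and $P_{x,y}$. The first two are related by
\[
R_{x,y}(q)=q^{(\ell(y)-\ell(x))/2}\,\widetilde R_{x,y}(q^{1/2}-q^{-1/2}).
\]
For $x\le y$ in $\widetilde S_n$, one has
\begin{equation}\label{eq:count}
|\mathring X^x_y(\mathbb F_q)|=R_{x,y}(q).
\end{equation}
Over $\mathbb C$, the polynomial $P_{x,y}$ is the Poincar\'e polynomial $\sum_i\dim IH^{2i}_x\,q^i$ of the local intersection cohomology of $C^x\cap X^x_y$ at $x\I$. For these two facts, see \cite{KL2,BD,Ku}.

\begin{thm}[\cite{Dy}]\label{thm:Dyer}
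Let $W$ be a Coxeter group with a reflection ordering, and label each edge $z\to z'$ of its Bruhat graph by $z^{-1}z'$. The coefficient of $q^h$ in $\widetilde R_{x,y}$ is the number of directed paths from $x$ to $y$ with $h$ edges and increasing labels.
\end{thm}

\begin{thm}[{\cite{OAI}, \cite[Corollary~1.5]{GGZZ}}]\label{thm:CIC}
Isomorphic Bruhat intervals, in any two Coxeter groups, have the same $R$-polynomial and the same Kazhdan--Lusztig polynomial.
\end{thm}

\section{Tilted intervals as affine Bruhat intervals}\label{sec:poset}

In this section, we prove Theorem~\ref{thm:intro}(i). The result can be extracted from \cite{LS,Sc1}, but a direct proof in our conventions is short.

From now on, $u,v\in S_n$ are fixed. For $A\subseteq[n]$ of size $k$, let
\[
D(A)=d(u[k],A).
\]
For $w\in S_n$, let $\delta(w)\in\Z^n$ be the vector whose $k$-th partial sum is $D(w[k])$, for all $k\in[n]$. Its entries add up to $0$ and have absolute value at most $n$.

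\begin{defn}\label{def:deep}
A vector $\lambda\in\Z^n$ is \emph{deep} if $\sum_k\lambda_k=0$ and $\lambda_k-\lambda_{k+1}\ge 2n^2$ for all $k\in[n-1]$. Given a deep $\lambda$, we put
\[
z_w=w\,t^{\lambda+\delta(w)}\quad(w\in[u,v]),\qquad x=z_u,\qquad y=z_v.
\]
\end{defn}

Unless otherwise stated, $\lambda$ is an arbitrary fixed deep vector. Consecutive entries of $\lambda+\delta(w)$ decrease by at least $2n^2-2n$, and $2n^2-2n>n\ge2$.

\begin{pro}\label{pro:poset}
The map $w\mapsto z_w$ is a poset isomorphism from $[u,v]$ to $[x,y]$.
\end{pro}

\begin{proof}
For $z=wt^\mu$, $i\in[n]$, and $0\le a<n$, define $\xi^{i,a}(z)\in\Z^n$ by
\[
\xi^{i,a}_k(z)=\mu_k-\chi(w(k)\le a)+\chi(k\le i).
\]
Counting separately in each residue class modulo $n$, we get
\[
z[i,a+1+rn]=\sum_{k=1}^n\max\bigl(0,\xi^{i,a}_k(z)-r\bigr)\qquad(r\in\Z).
\]
The sum of the entries of $\xi^{i,a}(z)$ does not depend on $z$. By \eqref{eq:affine} and the standard characterization of majorization, $z\le z'$ holds if and only if, for all $i,a,k$, the sum of the $k$ largest entries of $\xi^{i,a}(z)$ is at most the corresponding sum for $z'$.

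For $w\in[u,v]$, the vector $\xi^{i,a}(z_w)$ is weakly decreasing, and its $k$-th partial sum is
\begin{equation}\label{eq:partial}
\lambda_1+\dots+\lambda_k+d_k(u,w)-|w[k]\cap[a]|+\min(i,k).
\end{equation}
Thus $z_w\le z_{w'}$ if and only if $d_k(u,w)+d_k(w,w')\le d_k(u,w')$ for all $k$. By the triangle inequality and \eqref{eq:order}, this means $w\preceq w'$.

It remains to prove surjectivity. Let $z=wt^\mu\in[x,y]$, and choose $\sigma\in S_n$ with $\mu_{\sigma(1)}\ge\dots\ge\mu_{\sigma(n)}$. Put
\[
m_k=\sum_{l\le k}(\mu_{\sigma(l)}-\lambda_l),\qquad A_k=(w\sigma)[k].
\]
The comparisons for $(i,a)=(n,0)$ give $0\le m_k\le d_k(u,v)$. Hence $|\mu_{\sigma(k)}-\lambda_k|\le n$, and consecutive terms of the sequence $\mu_{\sigma(k)}$ differ by at least $2$. It follows that $\sigma$ sorts every $\xi^{i,a}(z)$ in weakly decreasing order. By \eqref{eq:partial},
\[
-|u[k]\cap[a]|\le m_k-|A_k\cap[a]|+|\sigma[k]\cap[i]|-\min(i,k)\le d_k(u,v)-|v[k]\cap[a]|
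\]
for all $i,a,k$. We take $i=k$ in the first inequality and $i=n$ in the second, and let $a$ vary. This gives
\[
D(A_k)+k-|\sigma[k]\cap[k]|\le m_k\le d_k(u,v)-d(A_k,v[k])\le D(A_k),
\]
the last step being the triangle inequality. Therefore $\sigma[k]=[k]$ for all $k$, and equality holds throughout. So $\sigma=e$, we have $w\in[u,v]$ by \eqref{eq:interval}, and $\mu=\lambda+\delta(w)$.
\end{proof}

\section{Lifting flags to the affine flag variety}\label{sec:lift}

In this section, we define a morphism from $\T_{u,v}$ to $\widetilde{\Fl}_n$.

Call $a\in\{0,\dots,n\}$ a \emph{$k$-cut} for $(u,v)$ if it maximizes the function $f_k(a)=|v[k]\cap[a]|-|u[k]\cap[a]|$. These integers are the cyclic shifts used in \cite{GGG1,GGG2}.

\begin{lem}\label{lem:cut}
For each $k\in[n-1]$, some integer is both a $k$-cut and a $(k+1)$-cut.
\end{lem}

\begin{proof}
We have $f_{k+1}(a)-f_k(a)=\chi(v(k+1)\le a)-\chi(u(k+1)\le a)$. We may therefore name the two functions $f$ and $f'$ in such a way that $f'-f$ takes values in $\{0,1\}$. If $f'-f$ equals $1$ at some maximizer of $f$, that point maximizes $f'$. Otherwise $\max f'=\max f$, and every maximizer of $f$ maximizes $f'$.
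\end{proof}

\begin{lem}\label{lem:curve}
Let $F\in\T_{u,v}$. There is a complete flag $F(t)$ in $\Bbbk(t)^n$ whose Pl\"ucker coordinates are $t^{D(A)}P_A(F)$.
\end{lem}

\begin{proof}
Suppose that $|A|=k$ and $P_A(F)\ne0$. A nonzero flag minor of an invertible matrix belongs to a complete nested sequence of nonzero flag minors. Hence $A=w[k]$ for some $w$ with $P_w(F)\ne0$. Since $w\in[u,v]$, equation \eqref{eq:interval} gives $D(A)+d(A,v[k])=d_k(u,v)$. If $a$ is a $k$-cut, then
\[
d_k(u,v)=\bigl(|A\cap[a]|-|u[k]\cap[a]|\bigr)+\bigl(|v[k]\cap[a]|-|A\cap[a]|\bigr).
\]
The two summands are at most $D(A)$ and $d(A,v[k])$, respectively. So the first one equals $D(A)$.

Let $\tau_a$ be the diagonal matrix whose first $a$ diagonal entries are $t$ and whose other diagonal entries are $1$. We have shown that, for every $k$-cut $a$, the subspace $F_k(t)=\tau_aF_k$ has Pl\"ucker coordinates proportional to $t^{D(A)}P_A(F)$. In particular, it does not depend on the cut. Choosing $a$ as in Lemma~\ref{lem:cut} shows that $F_k(t)\subset F_{k+1}(t)$.
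\end{proof}

\begin{exm}
A single cut need not serve for all $k$. For $u=2143$ and $v=1234$, the only $1$-cut is $1$ and the only $3$-cut is $3$. Here $\T_{u,v}\cong\mathbb P^1\times\mathbb P^1$ consists of the flags with $F_2=\langle e_1,e_2\rangle$. If $F_1=\langle ae_1+be_2\rangle$ and $F_3=F_2+\langle a'e_3+b'e_4\rangle$, then $F_1(t)=\langle ate_1+be_2\rangle$ and $F_3(t)=F_2+\langle a'te_3+b'e_4\rangle$.
\end{exm}

\begin{defn}
A \emph{lift} of $F\in\T_{u,v}$ is a matrix $g\in\GL_n(K)$, with entries of degree at most $n$, for which there are $c_1,\dots,c_n\in\OO^\times$ such that
\[
\Delta_A(g)=c_{|A|}\,t^{D(A)}P_A(F)\qquad\text{for all nonempty }A\subseteq[n].
\]
\end{defn}

The open sets $U_w=\{F\in\T_{u,v}:P_w(F)\ne0\}$, for $w\in[u,v]$, cover $\T_{u,v}$. For $F\in U_w$, the flag $F(t)$ is represented by a unique matrix $wL$ with $L$ lower unitriangular. By Cramer's rule,
\begin{equation}\label{eq:chart}
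L_{jk}=\pm\,t^{D(A)-D(w[k])}\,\frac{P_A(F)}{P_{w[k]}(F)},\qquad A=w[k-1]\cup\{w(j)\},\quad j\ge k.
\end{equation}
Put $h_w(F)=wL\,t^{\delta(w)}$. Its entries are monomials of degree at most $n$, and
\begin{equation}\label{eq:minors}
\Delta_A(h_w(F))=\pm\,t^{D(A)}P_A(F)/P_{w[k]}(F)\qquad(|A|=k),
\end{equation}
with a sign that depends only on $w$ and $k$. So $h_w(F)$ is a lift of $F$, of determinant $\pm1$.

\begin{lem}\label{lem:absorb}
Let $b\in\GL_n(K)$ be upper triangular, with diagonal entries in $\OO^\times$ and all entries of degree at most $n^2$. Then $bt^\lambda\I=t^\lambda\I$.
\end{lem}

\begin{proof}
For $i<j$, the $(i,j)$ entry of $t^{-\lambda}bt^\lambda$ is $t^{\lambda_j-\lambda_i}b_{ij}$, which has negative degree.
\end{proof}

\begin{pro}\label{pro:iota}
The point $\iota(F)=gt^\lambda\I$ does not depend on the lift $g$ of $F$. The resulting map $\iota:\T_{u,v}\to\widetilde{\Fl}_n$ is a morphism, and its restriction to each $U_w$ is an immersion.
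\end{pro}

\begin{proof}
Let $F\in U_w$ and $h=h_w(F)$, and let $g$ be any lift of $F$. Both matrices represent $F(t)$, so $b=h^{-1}g$ is upper triangular. Comparing flag minors shows that the diagonal entries of $b$ lie in $\OO^\times$. The entries of $h^{-1}$ have degree at most $n(n-1)$, so those of $b$ have degree at most $n^2$. By Lemma~\ref{lem:absorb}, $gt^\lambda\I=ht^\lambda\I$.

With $\nu=\lambda+\delta(w)$, we thus have
\[
\iota(F)=z_w\,(t^{-\nu}Lt^\nu)\,\I\qquad(F\in U_w).
\]
By \eqref{eq:chart}, for $j>k$ the $(j,k)$ entry of $t^{-\nu}Lt^\nu$ is $L_{jk}(1)\,t^{e_{jk}}$, where $e_{jk}$ does not depend on $F$ and $e_{jk}\ge\nu_k-\nu_j-n>0$. In particular, $t^{-\nu}Lt^\nu\in\mathcal U^-$. The functions $L_{jk}(1)$ are the standard coordinates on the affine chart $\{P_w\ne0\}$ of $\Fl_n$. Hence $\iota$ restricts to an immersion of $U_w$ into the open set $z_wC^e$.
\end{proof}

\section{Increasing paths in a tilted interval}\label{sec:paths}

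In this section, we express $\widetilde R_{x,y}$ in terms of the finite group $S_n$ alone. For a reflection ordering $\lhd$ of $S_n$, let $c_h^\lhd(u,v)$ be the number of minimal paths from $u$ to $v$ with $h$ steps and $\lhd$-increasing labels.

The next proof follows the scheme of \cite[Theorem~5.1]{EMS}, in which two orderings are compared one braid move at a time. Related invariance statements are proved with Yang--Baxter equations in \cite{BFP,Sc2}.

\begin{lem}\label{lem:braid}
The number $c_h^\lhd(u,v)$ does not depend on $\lhd$.
\end{lem}

\begin{proof}
Reflection orderings correspond to reduced words of the longest element. It is therefore enough to compare two orderings that differ by reversing a block $Z$ of consecutive transpositions, where $Z$ is a commuting pair or a triple $\{r_{ij},r_{ik},r_{jk}\}$. In an increasing path, the steps labelled in $Z$ form a single segment, possibly empty, and a segment of a minimal path is minimal. So we need only check the following: for all $w,w'$, the two orderings give the same number of increasing minimal paths from $w$ to $w'$ with a given length and with labels in $Z$.

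If $Z$ is a commuting pair, exchanging two steps does not change the weight, and the claim follows.

Let $Z$ be a triple, with $i<j<k$, and assume that there is a minimal path from $w$ to $w'$ with labels in $Z$. Let $p,p'\in S_3$ be the patterns of $w,w'$ in positions $i,j,k$. Paths from $w$ to $w'$ with labels in $Z$ correspond to paths from $p$ to $p'$. If the latter has weight $(m_1,m_2)$, then the former has weight
\[
m_1(\varepsilon_i+\dots+\varepsilon_{j-1})+m_2(\varepsilon_j+\dots+\varepsilon_{k-1}).
\]
By our assumption, minimal paths therefore correspond to minimal paths.

By Lemma~\ref{lem:cut}, there is an $a$ that is both a $1$-cut and a $2$-cut for $(p,p')$. Subtract $a$ modulo $3$ from the values of all permutations in $S_3$. This preserves labels. For a step $s\to s'$, it decreases the $l$-th coordinate of the weight by $|s'[l]\cap[a]|-|s[l]\cap[a]|$. Hence it decreases the weight of every path from $p$ to $p'$ by $d(p,p')$. The minimal paths become the paths of weight $0$, that is, the directed paths in the Bruhat graph of $S_3$. The claim now follows from Theorem~\ref{thm:Dyer} for $S_3$.
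\end{proof}

\begin{pro}\label{pro:paths}
For every reflection ordering $\lhd$ of $S_n$, we have $\widetilde R_{x,y}(q)=\sum_hc_h^\lhd(u,v)\,q^h$.
\end{pro}

\begin{proof}
Let $w\prec w'$ in $[u,v]$, and put $\nu=\lambda+\delta(w)$ and $\nu'=\lambda+\delta(w')$. If $z_w^{-1}z_{w'}$ is a reflection, then $w'=wr_{ij}$ for some $i<j$. Conversely, if $w'=wr_{ij}$, then $\nu'-\nu$ is $0$ or $e_i-e_j$ by \eqref{eq:order}. In this case $z_w^{-1}z_{w'}$ is the reflection exchanging $i$ and $j+mn$, where $m=\nu'_i-\nu_j>0$. By Proposition~\ref{pro:poset}, \eqref{eq:interval}, and \eqref{eq:order}, the directed paths from $x$ to $y$ in the Bruhat graph thus correspond to the minimal paths from $u$ to $v$.

Let $\alpha_0,\dots,\alpha_{n-1}$ be the simple roots of $\widetilde S_n$, and let $\gamma$ be their sum. The above reflection has root
\[
\beta=\alpha_i+\dots+\alpha_{j-1}+m\gamma,\qquad\text{with }|m-(\lambda_i-\lambda_j)|\le2n.
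\]
We define a linear functional $\varphi$ by $\varphi(\gamma)=0$ and $\varphi(\alpha_k)=-M^{n-k}$ for $k\in[n-1]$, where $M$ is large. By \cite[Section~5.2]{BB}, there is a reflection ordering of $\widetilde S_n$ that refines the comparison of the ratios $\varphi(\beta)/\operatorname{ht}(\beta)$. For the roots above,
\[
\frac{\varphi(\beta)}{\operatorname{ht}(\beta)}=-\frac{M^{n-i}}{j-i+mn}\bigl(1+O(M^{-1})\bigr).
\]
For fixed $i$, a larger $j$ gives a larger denominator, because $2n^2\ge4n$. So, for large $M$, two of these roots with different pairs $(i,j)$ are ordered as the pairs are in the lexicographic order.

Two consecutive steps of a minimal path have different labels, since its vertices form a chain in $[u,v]$. Theorem~\ref{thm:Dyer} therefore gives the assertion for the lexicographic reflection ordering of $S_n$. Lemma~\ref{lem:braid} extends it to all the others.
\end{proof}

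\section{Combinatorial invariance and singularities}\label{sec:main}

In this section, we state our main result and draw its consequences.

\begin{thm}\label{thm:iso}
Over every field, $\iota$ is an isomorphism from $\T_{u,v}$ to $X^x_y$. It maps $U_u$ onto $C^x\cap X^x_y$, and $\T^\circ_{u,v}$ onto $\mathring X^x_y$.
\end{thm}

The proof is given in Section~\ref{sec:proof}. Counting points over $\mathbb F_q$ and using \eqref{eq:count}, we obtain
\begin{equation}\label{eq:R}
R^{\tilt}_{u,v}=R_{x,y}.
\end{equation}
Together with Proposition~\ref{pro:poset}, this gives Theorem~\ref{thm:intro}.

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
If $[u,v]\cong[u',v']$, then the corresponding affine intervals $[x,y]$ and $[x',y']$ are isomorphic by Proposition~\ref{pro:poset}. By \eqref{eq:R} and Theorem~\ref{thm:CIC},
\[
R^{\tilt}_{u,v}=R_{x,y}=R_{x',y'}=R^{\tilt}_{u',v'}.
\]
This is (i). Part (ii) follows from Theorems~\ref{thm:iso} and~\ref{thm:KS}.
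\end{proof}

\begin{cor}\label{cor:paths}
For every reflection ordering $\lhd$ of $S_n$,
\[
R^{\tilt}_{u,v}(q)=\sum_hc_h^\lhd(u,v)\,(q-1)^h\,q^{(\ell(u,v)-h)/2}.
\]
\end{cor}

\begin{proof}
The isomorphic posets $[u,v]$ and $[x,y]$ have the same rank, so $\ell(u,v)=\ell(y)-\ell(x)$. Now apply \eqref{eq:R} and Proposition~\ref{pro:paths}.
\end{proof}

\begin{exm}
Let $u=231$ and $v=132$, so that $d(u,v)=(1,1)$ and $\ell(u,v)=3$. For $r_{12}\lhd r_{13}\lhd r_{23}$, the increasing minimal paths are $231\to132$ and $231\to321\to123\to132$. Hence $R^{\tilt}_{u,v}(q)=(q-1)^3+q(q-1)$.
\end{exm}

\begin{cor}\label{cor:KL}
There is a unique family of polynomials $P^{\tilt}_{u,v}$, for $u,v\in S_n$, such that $P^{\tilt}_{v,v}=1$, $\deg P^{\tilt}_{u,v}<\ell(u,v)/2$ for $u\ne v$, and
\[
q^{\ell(u,v)}P^{\tilt}_{u,v}(q^{-1})=\sum_{w\in[u,v]}R^{\tilt}_{u,w}(q)\,P^{\tilt}_{w,v}(q).
\]
The polynomial $P^{\tilt}_{u,v}$ is the Poincar\'e polynomial of the local intersection cohomology of the complex variety $\T_{u,v}$ at the coordinate flag of $u$. Its coefficients are nonnegative, and it depends only on the poset $[u,v]$.
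\end{cor}

\begin{proof}
Uniqueness follows by induction on $\ell(u,v)$. For existence, define $P^{\tilt}_{u,v}$ as the stated Poincar\'e polynomial. The map $\iota$ sends the coordinate flag of $u$ to $x\I$. So Theorem~\ref{thm:iso} gives $P^{\tilt}_{u,v}=P_{x,y}$ for every deep $\lambda$. This yields the degree bound and, by Theorem~\ref{thm:CIC}, the invariance.

Choose $\lambda$ so that all the vectors $\lambda+\delta(w)$ are deep. For $w\preceq w'$ in $[u,v]$, apply Definition~\ref{def:deep} to the pair $(w,w')$ and the vector $\lambda+\delta(w)$. By \eqref{eq:order}, the resulting affine permutations are $z_w$ and $z_{w'}$. Hence $R^{\tilt}_{u,w}=R_{x,z_w}$ and $P^{\tilt}_{w,v}=P_{z_w,y}$. By Proposition~\ref{pro:poset}, the required identity is the one that defines $P_{x,y}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iso}}\label{sec:proof}

We first determine the cells that contain $\iota(F)$, and then show that $\iota$ reaches every point of $X^x_y$. Both steps rely on the following estimate.

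\begin{lem}\label{lem:minor}
Let $A,B\subseteq[n]$ have the same size.
\begin{enumerate}
\item If $g\in\I^-$, then $\ord g_{A,B}\ge d(B,A)$ and $\ord g_{B,B}=0$.
\item If $g\in\I$, then $\deg g_{A,B}\le-d(A,B)$ and $\deg g_{B,B}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\in\I^-$. In each term of the determinant $g_{A,B}$, at least $|A\cap[a]|-|B\cap[a]|$ rows in $[a]$ are matched with columns outside $[a]$. The corresponding entries lie above the diagonal, so they are divisible by $t$. Moreover, $g_{B,B}(0)$ is a principal minor of an invertible triangular matrix, so it is nonzero. This proves (1). For (2), exchange rows with columns and $t$ with $t^{-1}$.
\end{proof}

\begin{pro}\label{pro:cells}
Let $F\in\T_{u,v}$. There are $w^-,w^+\in[u,v]$ such that
\[
F\in U_{w^-}\cap U_{w^+}\qquad\text{and}\qquad\iota(F)\in C^{z_{w^-}}\cap C_{z_{w^+}}.
\]
Moreover, $w^-=u$ if and only if $F\in U_u$, and $w^+=v$ if and only if $F\in U_v$.
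\end{pro}

\begin{proof}
Let $h\in\GL_n(\Bbbk[t,t^{-1}])$ be one of the lifts $h_w(F)$.

\emph{The opposite cell.} By row reduction over $\Bbbk[t]$, we can write $h=g_0b_0$ with $g_0\in\GL_n(\Bbbk[t])$ and $b_0$ upper triangular. Since $b_0$ is invertible over $\Bbbk[t,t^{-1}]$, we may assume that its diagonal is $t^\mu$ for some $\mu\in\Z^n$. After further row operations, the entries of $b_0$ above the diagonal in column $k$ have degree less than $\mu_k$.

The flag minors of $g_0$ of size $k$ do not all vanish at $t=0$. By \eqref{eq:minors}, the sum $m_k=\mu_1+\dots+\mu_k$ is therefore the minimum of $D(A)$ over the $k$-subsets $A$ with $P_A(F)\ne0$. In particular, $|\mu_k|\le n$, and the entries of $b_0$ have degree at most $n$.

The Birkhoff decomposition of $g_0(0)\in\GL_n(\Bbbk)$ gives $g_0=g\,w^-b_1$, with $g\in\I^-$, $w^-\in S_n$, and $b_1$ constant and upper triangular. Thus
\begin{equation}\label{eq:factor}
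h=g\,w^-t^\mu\,b,\qquad b=t^{-\mu}b_1b_0.
\end{equation}
The matrix $b$ is upper triangular, has constant diagonal, and has entries of degree at most $2n\le n^2$. By Lemma~\ref{lem:absorb}, $\iota(F)=g\,w^-t^{\lambda+\mu}\I$.

By \eqref{eq:factor}, $\Delta_A(h)$ is a nonzero constant times $t^{m_k}g_{A,w^-[k]}$. Take $A=w^-[k]$. Then Lemma~\ref{lem:minor} and \eqref{eq:minors} give $P_{w^-[k]}(F)\ne0$ and $m_k=D(w^-[k])$. So $P_{w^-}(F)\ne0$, which implies $w^-\in[u,v]$, and $\mu=\delta(w^-)$. Therefore $\iota(F)\in C^{z_{w^-}}$.

If $F\in U_u$, take $A=u[k]$ instead. We get
\[
0=\ord\Delta_{u[k]}(h)\ge d(u[k],w^-[k])+d(w^-[k],u[k]),
\]
so $w^-[k]=u[k]$ for all $k$. The converse holds because $F\in U_{w^-}$.

\emph{The Schubert cell.} Row reduction over $\OO$ gives $h=g_0b_0$, with $g_0\in\GL_n(\OO)$ and $b_0$ upper triangular with diagonal $t^\mu$. The entries of $b_0=g_0^{-1}h$ have degree at most $n$. This time $m_k$ is the maximum of $D(A)$ over the same subsets $A$, and again $|\mu_k|\le n$. The Bruhat decomposition of $g_0$ modulo $t^{-1}$ gives a factorization as in \eqref{eq:factor}, with $g\in\I$ and with a permutation $w^+$ in place of $w^-$. Using Lemma~\ref{lem:minor}(2), we conclude as before that $P_{w^+}(F)\ne0$, that $\mu=\delta(w^+)$, and that $\iota(F)\in C_{z_{w^+}}$.

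If $F\in U_v$, then
\[
d_k(u,w^+)+d_k(w^+,v)=d_k(u,v)=\deg\Delta_{v[k]}(h)\le d_k(u,w^+)-d_k(v,w^+).
\]
Hence $w^+[k]=v[k]$ for all $k$. The converse holds because $F\in U_{w^+}$.
\end{proof}

\begin{pro}\label{pro:onto}
Every $\Bbbk$-point of $X^x_y$ is $\iota(F)$ for some $\Bbbk$-point $F$ of $\T_{u,v}$.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:poset}, a point $p$ of $X^x_y$ can be written as
\[
p=g^-z_{w'}\I=g^+z_w\I,\qquad g^-\in\I^-,\quad g^+\in\I,\quad w,w'\in[u,v].
\]
So $g^-z_{w'}=g^+z_wc$ for some $c\in\I$. The leading principal minors of $c$ are units of $\OO$. Hence $c=c^-c^+$, with $c^-\in\I$ lower unitriangular and $c^+\in\I$ upper triangular. Consider the matrices
\[
h=g^-z_{w'}t^{-\lambda}=g^-w't^{\delta(w')},\qquad g=g^+z_wc^-t^{-\lambda}.
\]
Then $p=gt^\lambda\I$ and $h=g\cdot t^\lambda c^+t^{-\lambda}$. The last factor is upper triangular with diagonal entries in $\OO^\times$, so
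\begin{equation}\label{eq:units}
\Delta_A(g)=c_{|A|}\Delta_A(h)\qquad\text{for some }c_1,\dots,c_n\in\OO^\times.
\end{equation}

Since $\lambda+\delta(w)$ is strictly decreasing, $z_wc^-z_w^{-1}$ is congruent to the identity modulo $t^{-1}$. Therefore $g\in\I\,wt^{\delta(w)}$. In particular, the entries of $g$ have degree at most $n$. We now apply Lemma~\ref{lem:minor} to the first factors of $g\in\I\,wt^{\delta(w)}$ and $h\in\I^-w't^{\delta(w')}$. With \eqref{eq:units} and two uses of the triangle inequality, this gives, for $|A|=k$,
\begin{equation}\label{eq:squeeze}
\begin{aligned}
\deg\Delta_A(h)&\le D(w[k])-d(A,w[k])\le D(A)\\
&\le D(w'[k])+d(w'[k],A)\le\ord\Delta_A(h).
\end{aligned}
\end{equation}

The matrix $h$ lies in $\GL_n(\Bbbk[t,t^{-1}])$. Let $F$ be the flag represented by $h(1)$. By \eqref{eq:squeeze}, each $\Delta_A(h)$ is a scalar multiple of $t^{D(A)}$, that is,
\[
\Delta_A(h)=t^{D(A)}P_A(F).
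\]
If $P_A(F)\ne0$, then equality holds throughout \eqref{eq:squeeze}, and so
\[
D(A)+d(A,v[k])\le D(A)+d(A,w[k])+d_k(w,v)=d_k(u,w)+d_k(w,v)=d_k(u,v).
\]
The reverse inequality always holds. By \eqref{eq:interval}, every permutation $s$ with $P_s(F)\ne0$ thus belongs to $[u,v]$, which means that $F\in\T_{u,v}$. By \eqref{eq:units}, $g$ is a lift of $F$. Hence $p=gt^\lambda\I=\iota(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Propositions~\ref{pro:poset}, \ref{pro:cells}, and~\ref{pro:onto}, $\iota$ maps the points of $\T_{u,v}$ onto those of $X^x_y$, over $\Bbbk$ and over all its extensions.

Suppose that $\iota(F)=\iota(F')$. The opposite cells are disjoint, so Proposition~\ref{pro:cells} assigns the same $w^-$ to $F$ and $F'$. Both flags then lie in $U_{w^-}$, where $\iota$ is injective by Proposition~\ref{pro:iota}. Hence $F=F'$.

The morphism $\iota$ is proper, because $\T_{u,v}$ is projective. It is injective on geometric points, and it is unramified by Proposition~\ref{pro:iota}. So it is a closed immersion. Its image is $X^x_y$, and both varieties are reduced. Therefore $\iota$ is an isomorphism onto $X^x_y$. The assertions on $U_u$ and on $\T^\circ_{u,v}=U_u\cap U_v$ follow from the last sentence of Proposition~\ref{pro:cells}.
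\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} G.~T. Barkley, C. Gaetz, T. Lam, \emph{Combinatorial invariance for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, arXiv:2601.07793.

\bibitem{BD} Y. Billig, M. Dyer, \emph{Decompositions of Bruhat type for the Kac--Moody groups}, Nova J. Algebra Geom. 3 (1994).

\bibitem{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BFP} F. Brenti, S. Fomin, A. Postnikov, \emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Int. Math. Res. Not. (1999).

\bibitem{Dy} M. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. 89 (1993).

\bibitem{EMS} F. Esposito, M. Marietti, S. Stella, \emph{Flip Combinatorial Invariance and Weyl groups}, arXiv:2509.16433.

\bibitem{Fa} G. Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003).

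\bibitem{FM} M. Finkelberg, I. Mirkovi\'c, \emph{Semi-infinite flags. I. Case of global curve $\mathbb P^1$}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

\bibitem{GGG1} J. Gao, S. Gao, Y. Gao, \emph{Quantum Bruhat graphs and tilted Richardson varieties}, preprint, 2023.

\bibitem{GGG2} J. Gao, S. Gao, Y. Gao, \emph{Tilted Richardson varieties}, preprint.

\bibitem{GGZZ} Y. Gao, T. Gui, S. Zeng, S. Zhang, \emph{Chow rings and Hodge theory of Bruhat intervals}, arXiv:2612.10756.

\bibitem{HL} X. He, T. Lam, \emph{Projected Richardson varieties and affine Schubert varieties}, Ann. Inst. Fourier 65 (2015).

\bibitem{KL1} D. Kazhdan, G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem{KL2} D. Kazhdan, G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

\bibitem{Ku} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

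\bibitem{KS} S. Kumar, K. Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014).

\bibitem{LS} T. Lam, M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010).

\bibitem{OAI} OpenAI, \emph{Combinatorial invariance of Kazhdan--Lusztig polynomials}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Po} A. Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem{Sc1} F. Schremmer, \emph{Affine Bruhat order and Demazure products}, Forum Math. Sigma 12 (2024).

\bibitem{Sc2} F. Schremmer, \emph{Affine Deligne--Lusztig varieties via the double Bruhat graph I: Semi-infinite orbits}, preprint, 2023.

\bibitem{Sn} M. Snider, \emph{Affine patches on positroid varieties and affine pipe dreams}, Ph.D. thesis, Cornell University, 2011.

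\end{thebibliography}

\end{document}
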